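\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathfrak B}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\q}{\mathbf q}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{lema}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{rmk}[equation]{Remarks}

\begin{document}
\title[Pointed Hopf algebras over groups of prime exponent]{A short proof of the classification of pointed Hopf algebras over abelian groups of prime exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Lusztig's small quantum groups are finite-dimensional pointed Hopf algebras built from a Cartan matrix and a root of unity. Andruskiewitsch and Schneider \cite[Theorem 1.1]{AS} constructed a larger family by linking Borel parts of such quantum groups. They showed that it contains every finite-dimensional pointed Hopf algebra with group $(\Z/p)^s$, $p>17$. This paper gives a short proof of their theorem. Beyond textbook material it quotes one result, the theorem of De Concini and Kac on root vectors (Theorem \ref{dck}).

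The classification is obtained for all $p>7$. The construction needs a correction: as stated in \cite{AS}, it is false when $p=3$ and the Dynkin diagram has a component $B_n$ or $C_n$ with $n\ge3$, or $F_4$. We prove it in all other cases. In the exceptional cases we show that it fails and prove a corrected version.

\subsection{Main result}

Throughout, $\ku$ is an algebraically closed field of characteristic $0$, $p$ is an odd prime and $\Gamma\simeq(\Z/p)^s$. A \emph{datum} $\D$ consists of a finite Cartan matrix $(a_{ij})_{1\le i,j\le\theta}$ and elements $g_i\in\Gamma$, $\chi_i\in\widehat\Gamma$, such that the scalars $q_{ij}=\chi_j(g_i)$ satisfy
\begin{equation}\label{cartan}
q_{ii}\ne1,\qquad q_{ij}q_{ji}=q_{ii}^{a_{ij}}.
\end{equation}
We require $p>3$ if there is a component $G_2$, so that always $a_{ij}>-p$. We call $\D$ \emph{exceptional} if $p=3$ and there is a component $B_n$ or $C_n$ with $n\geq 3$, or $F_4$.

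Let $\Phi^+$ be the set of positive roots, and write $i\sim j$ if $i$ and $j$ lie in the same component. A \emph{linking datum} is a family $\lambda=(\lambda_{ij})_{i<j,\,i\not\sim j}$ of scalars such that $\lambda_{ij}=0$ unless $g_ig_j\ne1$ and $\chi_i\chi_j=\varepsilon$. Let $\A(\D,\lambda)$ be the algebra generated by the group algebra $\ku\Gamma$ and $a_1,\dots,a_\theta$, subject to
\begin{align}
ga_i&=\chi_i(g)a_ig, && g\in\Gamma,\label{act}\\
(\ad a_i)^{1-a_{ij}}a_j&=0, && i\ne j,\ i\sim j,\label{serre}\\
a_ia_j-q_{ij}a_ja_i&=\lambda_{ij}(1-g_ig_j), && i<j,\ i\not\sim j,\label{link}\\
a_\alpha^p&=0, && \alpha\in\Phi^+.\label{root}
\end{align}
The root vectors $a_\alpha$ are those of \cite{AS}; see Subsection \ref{conv}.

\begin{teo}\label{main}
(a). Let $p>7$. Every finite-dimensional pointed Hopf algebra with group of group-likes $\Gamma$ is isomorphic to some $\A(\D,\lambda)$, with the Hopf algebra structure of (b).

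(b). If $\D$ is not exceptional, then $\A(\D,\lambda)$ has a unique Hopf algebra structure with
\begin{equation}\label{delta}
\Delta g=g\otimes g\quad(g\in\Gamma),\qquad \Delta a_i=a_i\otimes1+g_i\otimes a_i.
\end{equation}
It is pointed with group $\Gamma$ and has dimension $p^{s+|\Phi^+|}$. The same holds for every $\D$ if \eqref{serre} and \eqref{root} are replaced by all the relations of the Nichols algebras of the components.

(c). If $\D$ is exceptional, then $\dim\A(\D,0)>p^{s+|\Phi^+|}$.
\end{teo}

\begin{rmk}
(i). Exceptional data exist. Take $\Gamma=(\Z/3)^\theta$ with basis $(g_i)$, and $\chi_j(g_i)=q^{d_ia_{ij}}$, where $q$ has order $3$ and the $d_i\in\{1,2\}$ symmetrize the Cartan matrix. Example \ref{C3} checks (c) by hand in type $C_3$. Extra relations at third roots of unity already appear in Angiono's presentation of Nichols algebras \cite{An}, \cite[\S4]{AA}.

(ii). The range $p>7$ in (a) is not new. It is covered by \cite{AS4}, and arbitrary abelian groups are treated in \cite{An}, \cite{AG}. These papers rely on Heckenberger's classification results and on Kharchenko's PBW bases. Generation in degree one is also the subject of the recent preprint \cite{Pre}, which I have not seen in full and do not use.
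\end{rmk}

\subsection{Conventions}\label{conv}

Let $(q_{ij})$ be a $\theta\times\theta$ matrix of $p$-th roots of $1$. Let $T$ be the free algebra on $x_1,\dots,x_\theta$, graded by $\deg x_i=\alpha_i$, where $(\alpha_i)$ is the standard basis of $\Z^\theta$. ``Graded'' and ``homogeneous'' refer to this grading, and ``shorter'' refers to word length. Let $\q$ be the bicharacter with $\q(\alpha_i,\alpha_j)=q_{ij}$. In the argument of a function of degrees, a homogeneous element stands for its degree. Put $[u,w]=uw-\q(u,w)wu$. Define skew-derivations of $T$ by $\ell_j(x_k)=r_j(x_k)=\delta_{jk}$ and
\[
\ell_j(uw)=\ell_j(u)w+\q(u,\alpha_j)u\ell_j(w),\qquad
r_j(uw)=ur_j(w)+\q(\alpha_j,w)r_j(u)w.
\]
The Nichols algebra is denoted $\B=T/J$. For a set $I$ of vertices, $T_I$ is the subalgebra generated by the $x_i$, $i\in I$. Its Nichols ideal is $J_I=J\cap T_I$.

If $q_{ij}=\chi_j(g_i)$, then $T\#\ku\Gamma$ is the pointed Hopf algebra given by \eqref{act} and \eqref{delta}, with $x_i$ in place of $a_i$. For $\beta\in\Z^\theta$ put $g_\beta=\prod g_i^{\beta_i}$ and $\chi_\beta=\prod\chi_i^{\beta_i}$.

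Let $H$ be a pointed Hopf algebra with group $\Gamma$ and coradical filtration $(H_n)$. An element $z\in H$ has \emph{type} $(g,\chi)$ if $\Delta z=z\otimes1+g\otimes z$ and $\Gamma$ acts on $z$ by conjugation through $\chi$. An \emph{independent family} is a family of elements $a_i$ of types $(g_i,\chi_i)$ which are linearly independent modulo $\ku\Gamma$.

We use the following standard facts; see \cite[\S\S1, 2]{AS3} and \cite[Chapter 5]{Mo}.
\begin{enumerate}
\item[(N1)] The ideal $J$ is the largest graded subspace of $T$ without constant terms that is stable under all $\ell_j$. It is also stable under all $r_j$.
\item[(N2)] $J$ is a braided coideal. Thus for $u\in J_\beta$, the element $\Delta u-u\otimes1-g_\beta\otimes u$, computed in $T\#\ku\Gamma$, is a sum of terms $u'g\otimes u''$, where $u',u''$ are homogeneous and shorter than $u$, and one of them is in $J$.
\item[(N3)] The group $\Gamma$ and the classes of an independent family generate a copy of $\B\#\ku\Gamma$ in $\gr H$. Hence $\dim H\ge p^s\dim\B$.
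\item[(N4)] Let $\dim H<\infty$. Then $H$ has no non-zero primitive element. By the Taft--Wilson theorem, it has an independent family such that the classes of the $a_ig$, $g\in\Gamma$, form a basis of $H_1/H_0$.
\end{enumerate}

On a component of a datum, choose $d_i\in\{1,2,3\}$ with $d_ia_{ij}=d_ja_{ji}$ and $\min d_i=1$. Following \eqref{cartan} along the edges, we find a primitive $p$-th root of unity $q$ such that
\begin{equation}\label{qd}
q_{ii}=q^{2d_i}\quad\text{on the component.}
\end{equation}
As in \cite[\S4.1]{AS}, write each of Lusztig's root vectors in the Nichols algebra of $(q^{d_ia_{ij}})$ as a non-zero multiple of an iterated bracket of generators. The same iterated bracket, formed with $(q_{ij})$, defines $x_\alpha\in T$. Substituting $a_i$ for $x_i$ gives $a_\alpha$.

\section{Outline and proof of the main result}

\subsection{The proof}
We first deduce Theorem \ref{main} from the results of the later sections.

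Theorem \ref{linking} is the last assertion of (b). If $\D$ is not exceptional, then \eqref{serre} and \eqref{root} generate the Nichols ideals of the components by Theorem \ref{pres}. This gives the rest of (b).

For (a), choose an independent family as in (N4). Together with $\Gamma$ it generates a Hopf subalgebra isomorphic to some $\A(\D,\lambda)$, by Theorem \ref{lift}. By Theorem \ref{degone} this is the whole Hopf algebra.

For (c), write $\A(\D,0)=(T/J')\#\ku\Gamma$, where $J'$ is the graded ideal given by \eqref{serre}--\eqref{root}. Then $J'\subset J$ by Subsection \ref{refl} and Theorem \ref{pres}. By Proposition \ref{three}, $J'\cap T_I\ne J_I$ for an exceptional component $I$. So $\dim T/J'>\dim\B=p^{|\Phi^+|}$, by Theorem \ref{finite}. \qed

\subsection{Relation to earlier proofs}

Theorem \ref{finite} and the symmetric case of Theorem \ref{pres} are facts that \cite{AS} takes from the literature. A reader who grants them needs only Subsection \ref{twist} and Sections \ref{seclink}--\ref{secone}. We prove them as well, because both follow from the elementary Lemma \ref{tau}, which also explains the failure at $p=3$. The map $\tau$ in that lemma is a variant of Lusztig's $T_i$ \cite[Chapter 38]{L} combined with reversal of words. The operators used in its proof are essentially those of Heckenberger's reflections \cite{H}, and Theorem \ref{finite} is a special case of the main theorem of \cite{H}. Our derivation of it uses no PBW basis, no Weyl groupoid and no separate treatment of non-symmetrizable matrices. Vinberg's criterion is used for a related purpose in \cite[Theorem 4.2]{HV}. The rescaling in Subsection \ref{twist} is that of \cite[Lemma 1.2]{AS4}.

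The construction in \cite{AS} is an induction on the components through Hopf pairings, cocycle twists and central quotients; see \cite{Ma} for a later approach by cocycles. Here it is done in one step, on the pattern of the usual proof of the triangular decomposition of $U_q(\mathfrak g)$ \cite[Chapter 4]{J}.

Part (a) follows the lifting method of \cite{AS1}. Two ideas come from \cite[\S7]{AS}. One is to test a relation against Cartan matrices of rank two. The other is the remark that generation in degree one follows from lifting, applied to the dual Hopf algebra of \cite[Lemma 5.5]{AS2}. We combine them with the familiar device of taking a shortest relation that fails; compare \cite{An}. The case analyses of \cite[\S\S6, 7]{AS} then reduce to Lemma \ref{test}. The theorem of De Concini and Procesi that the powers of the root vectors generate a Hopf subalgebra, which \cite{AS} uses three times, is not needed.

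\section{Nichols algebras of Cartan type}\label{secnich}

Let $(q_{ij})$ be any matrix of $p$-th roots of $1$. We have
\[
\ell_i(x_i^n)=r_i(x_i^n)=(1+q_{ii}+\dots+q_{ii}^{n-1})x_i^{n-1}.
\]
So $\B$ is infinite-dimensional if some $q_{ii}=1$. Assume that all $q_{ii}\ne1$. Then $x_i^n\in J$ exactly when $n\ge p$. As $p$ is prime, \eqref{cartan} defines a generalized Cartan matrix with $-p<a_{ij}\le0$ for $i\ne j$. Put $S_{ij}=[x_i,-]^{1-a_{ij}}(x_j)$.

\subsection{Reduction to symmetric braidings}\label{twist}

Let $\tilde q_{ij}$ and $\sigma_{ij}$ be the $p$-th roots of $1$ with $\tilde q_{ij}^{\,2}=q_{ij}q_{ji}$ and $\sigma_{ij}^2=q_{ij}/\tilde q_{ij}$. The matrix $(\tilde q_{ij})$ is symmetric and has the same Cartan matrix, and $\sigma_{ij}\sigma_{ji}=1$. Extend $\sigma$ to a bicharacter. Let $\psi\colon T\to T$ multiply each word $x_{i_1}\cdots x_{i_n}$ by $\prod_{k<l}\sigma_{i_ki_l}$. A check on words gives
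\begin{gather*}
\psi(uw)=\sigma(u,w)\psi(u)\psi(w),\qquad
\psi[u,w]=\sigma(u,w)[\psi u,\psi w]^{\sim},\\
\tilde\ell_j\psi(u)=\sigma(\alpha_j,u)\,\psi\ell_j(u).
\end{gather*}
Hence $\psi(J)=\tilde J$. Moreover $\psi$ respects generation of ideals by homogeneous elements, and up to non-zero scalars it respects iterated brackets and their powers. So \emph{in Sections \ref{secnich} and \ref{secroot} we may and do assume $q_{ij}=q_{ji}$.}

\subsection{A reflection}\label{refl}

Fix a vertex $i$. Let $v$ be the $p$-th root of $1$ with $v^2=q_{ii}$, and put
\[
[m]=\frac{v^m-v^{-m}}{v-v^{-1}},\qquad h(\beta)=\sum_ja_{ij}\beta_j,\qquad s_i\beta=\beta-h(\beta)\alpha_i .
\]
Then $\q(\alpha_i,\beta)=v^{h(\beta)}$, and therefore $\q(s_i\beta,s_i\gamma)=\q(\beta,\gamma)$. For $j\ne i$ put $n_j=-a_{ij}$. The operator $E=[x_i,-]$ satisfies $E(uw)=E(u)w+v^{h(u)}uE(w)$. For $j\ne i$ and all $k$, the definitions give
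\begin{gather*}
\ell_iE(u)=v^2E\ell_i(u)+(1-v^{2h(u)})u,\qquad \ell_jE=q_{ij}E\ell_j,\\
r_kE(u)=x_ir_k(u)-q_{ki}v^{h(u)}r_k(u)x_i .
\end{gather*}
Suppose that $\ell_iu=0$ and $h(u)=-n$. By induction on $m$,
\begin{align}
\ell_iE^mu&=(v-v^{-1})v^{2m-2-n}[m][n+1-m]\,E^{m-1}u,\label{left}\\
r_kE^mx_j&=\delta_{jk}\prod_{t=0}^{m-1}\bigl(1-v^{2(t-n_j)}\bigr)\,x_i^m.\label{right}
\end{align}
Thus $E^mx_j\notin J$ for $m\le n_j$. On the other hand $S_{ij}=E^{n_j+1}x_j$ is killed by all $\ell_k$ and $r_k$, and so lies in $J$.

All these operators descend to $P=T/(S_{ij}:j\ne i)$. Let $L\subset P$ be the subalgebra generated by
\[
y_{jm}=E^mx_j/[m]!,\qquad j\ne i,\quad 0\le m\le n_j .
\]
Set $y_{jm}=0$ for other $m$. Then $P$ is presented by $x_i$, the $y_{jm}$ and the relations $x_iy_{jm}=v^{2m-n_j}y_{jm}x_i+[m+1]y_{j,m+1}$, as one sees by eliminating the $y_{jm}$ with $m>0$. This is the presentation of an Ore extension of a free algebra. So $L$ is free on the $y_{jm}$, and $P=\bigoplus_{n\ge0}Lx_i^n$.

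Let $N$ be the kernel of $L\to\B$. By \eqref{right}, $r_i(L)=0$. If $\sum_{n<p}u_nx_i^n$ vanishes in $\B$, with $u_n\in L$, then applying powers of $r_i$ shows, from the top coefficient down, that all $u_n\in N$. Hence
\begin{equation}\label{dec}
\B\simeq (L/N)\otimes\ku[x_i]/(x_i^p)\quad\text{as graded spaces, by multiplication.}
\end{equation}

Let $\tau$ be the anti-automorphism of $L$ with $\tau(y_{jm})=y_{j,n_j-m}$. It is an involution and maps $L_\beta$ onto $L_{s_i\beta}$.

\begin{lema}\label{tau}
On each homogeneous component of $L$, $\tau E\tau$ is a non-zero multiple of $\ell_i$. Moreover $\tau(N)=N$.
\end{lema}

\begin{proof}
Put $F(u)=v^{2-h(u)}(v-v^{-1})^{-1}\ell_i(u)$. Then
\[
F(uw)=uF(w)+v^{-h(w)}F(u)w,\qquad F(y_{jm})=[n_j+1-m]\,y_{j,m-1},
\]
the latter by \eqref{left}. The operator $\tau E\tau$ satisfies the same two formulas, so it equals $F$.

Let $j\ne i$ and $u\in L$. By \eqref{right}, $r_j(u)\in\bigoplus_{m\le n_j}Lx_i^m$. Let $D_j(u)\in L$ be the coefficient of $x_i^{n_j}$. For $w\in L$ we have $x_i^{n_j}w=v^{n_jh(w)}wx_i^{n_j}$ up to lower powers of $x_i$. Therefore
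\[
D_j(uw)=uD_j(w)+\q(s_i\alpha_j,w)D_j(u)w,\qquad D_j(y_{km})=b_j\delta_{jk}\delta_{m,n_j},
\]
where $b_j\ne0$ by \eqref{right}. Since $\q$ is symmetric and $s_i$-invariant, $\tau D_j\tau$ obeys the product rule of $\ell_j$. Since $\ell_j(y_{km})=\delta_{jk}\delta_{m0}$, we get $\tau D_j\tau=b_j\ell_j$.

Now $N$ is stable under $E$ because $J$ is an ideal. It is stable under $D_j$ by (N1) and \eqref{dec}. So $\tau(N)$ is stable under every $\ell_k$. It is graded and has no constant terms, so $\tau(N)\subset N$ by (N1). Equality follows from $\tau^2=\mathrm{id}$.
\end{proof}

\subsection{Finiteness and dimension}

Call a power series $\sum_{\beta\in\N^\theta}c_\beta z^\beta$ \emph{$s_i$-invariant} if $c_{s_i\beta}=c_\beta$ for all $\beta\in\Z^\theta$, where $c_\beta=0$ outside $\N^\theta$. Such a series is supported on the monoid $\N^\theta\cap s_i\N^\theta$, of which $s_i$ is an automorphism. So products and inverses of $s_i$-invariant series are $s_i$-invariant.

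\begin{lema}\label{hilb}
Let $(a_{ij})$ be of finite type. Let $f(z_1,\dots,z_\theta)$ and $\varphi(z)$ be power series with constant term $1$. If $f/\varphi(z_i)$ is $s_i$-invariant for every $i$, then $f=\prod_{\alpha\in\Phi^+}\varphi(z^\alpha)$.
\end{lema}

\begin{proof}
The product also satisfies the hypothesis, since $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$. So the quotient of the two sides is invariant under the Weyl group. The longest element moves every non-zero vector of $\N^\theta$ out of $\N^\theta$. Hence the quotient is $1$.
\end{proof}

\begin{teo}\label{finite}
The Nichols algebra of a matrix of $p$-th roots of $1$ is finite-dimensional if and only if all $q_{ii}\ne1$ and $(a_{ij})$ is of finite type. Its Hilbert series is then $\prod_{\alpha\in\Phi^+}(1+z^\alpha+\dots+z^{(p-1)\alpha})$, and its dimension is $p^{|\Phi^+|}$.
\end{teo}

\begin{proof}
We may assume all $q_{ii}\neq1$. For each $i$, the Hilbert series of $L/N$ is $s_i$-invariant by Lemma \ref{tau}. In finite type, \eqref{dec} and Lemma \ref{hilb} give the Hilbert series of $\B$.

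Conversely let $\dim\B<\infty$, and let $\mu$ be the sum of the degrees of a homogeneous basis of $\B$. All coordinates of $\mu$ are positive. Fix $i$ and compute $h(\mu)$ from \eqref{dec}. The factor $L/N$ contributes $0$, because $h(s_i\beta)=-h(\beta)$. The mean of $h(x_i^n)=2n$ over $0\le n<p$ is $p-1$. So
\[
\sum_ja_{ij}\mu_j=(p-1)\dim\B>0\qquad\text{for all } i.
\]
By Vinberg's criterion \cite[Theorem 4.3 and Corollary 4.3]{K}, applied to each block, a generalized Cartan matrix that sends a positive vector to a positive vector is of finite type.
\end{proof}

\section{Root vectors and defining relations}\label{secroot}

In this section $\D$ is a connected datum. After symmetrization, \eqref{qd} gives $q_{ij}=q^{d_ia_{ij}}$.

\subsection{The quantum Serre relations}

Let $U=T/(S_{jk}:j\ne k)$, and fix $i$ as in Subsection \ref{refl}. For $j\ne i$, the image of $S_{jk}$ in $P$ lies in $L$, since it has degree at most $1$ in $x_i$ and is killed by $r_i$. Let $N'\subset N$ be the ideal of $L$ generated by all $E^nS_{jk}$, $j\ne i$, $n\ge0$. It is graded and $E$-stable, so $\bigoplus_nN'x_i^n$ is the kernel of $P\to U$. Thus
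\begin{equation}\label{decU}
U\simeq(L/N')\otimes\ku[x_i].
\end{equation}
Both $L$ and this kernel are stable under $\ell_i$, hence so is $N'$.

\begin{lema}\label{flat}
If $\D$ is not exceptional, the Hilbert series of $U$ is $\prod_{\alpha\in\Phi^+}(1-z^\alpha)^{-1}$.
\end{lema}

\begin{proof}
By \eqref{decU} and Lemma \ref{hilb}, it suffices to show $\tau(N')\subset N'$ for each $i$. By Lemma \ref{tau}, $N'$ is stable under $\tau E\tau$. So we only need $\tau S\in N'$ for $S=S_{jk}$, $j\ne i$. We may assume $S\ne0$ in $P$, which excludes the case $k=i$, $a_{ij}=0$. Put
\[
\beta=\deg S,\qquad m=-h(\beta)=(1-a_{jk})n_j-a_{ik}.
\]
If $k=i$, then $m\in\{0,1,2\}$, or $m=4$ in type $G_2$. Let $k\ne i$. Then the diagram has no triangle and at most one multiple edge, which is double. So $0\le m\le4$, and $m\le2$ in the simply laced case. As $\D$ is not exceptional, in all cases $0\le m<p$.

By \eqref{left}, $\ell_i^mE^mS$ is therefore a non-zero multiple of $S$. So $E^mS$ is a non-zero element of $N$ of degree $s_i\beta$, and $0\ne\tau E^mS\in N_\beta$. We claim that $N_\beta=\ku S$. This gives $\tau S\in\ku E^mS\subset N'$, as required.

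To prove the claim, apply \eqref{dec} at the vertex $j$. It shows that $J_\beta$ is spanned by $S$, together with $x_kx_j^p$ if $1-a_{jk}=p$. In the latter case $p=3$, the type is $B_2$ and $k=i$. Then $x_ix_j^3\notin L$, because $r_i(x_ix_j^3)=x_j^3\ne0$ in $P$.
\end{proof}

\subsection{Root vectors}

Take the quantized enveloping algebra of $(a_{ij})$ over $\ku(t)$, with Chevalley generators $X_j,Y_j,K_j^{\pm1}$. Form the subalgebra that they generate over the local ring of $\ku[t]$ at $q$. Let $U_q$ be its specialization at $t=q$, and let $U_q^+$ be the subalgebra generated by the $X_j$. The Serre relations hold in $U_q^+$, but we do not assume that they present it.

\begin{teo}[{\cite[Proposition 1.7, Corollary 3.1]{dCK}; see also \cite[\S2.3]{LTV}}]\label{dck}
Let $q$ have odd prime order $p$, with $p>3$ in type $G_2$. Then $U_q=U_q^-\otimes\ku[K_1^{\pm1},\dots,K_\theta^{\pm1}]\otimes U_q^+$. The ordered monomials in Lusztig's root vectors $X_\alpha$, $\alpha\in\Phi^+$, form a basis of $U_q^+$, and each $X_\alpha^p$ is central in $U_q$.
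\end{teo}

\begin{teo}\label{pres}
All $x_\alpha^p$ lie in $J$. If $\D$ is not exceptional, then $J$ is generated by the $S_{jk}$ and the $x_\alpha^p$.
\end{teo}

\begin{proof}
Let $\pi\colon T\to U_q^+$ send $x_j$ to $X_j$, and choose $e_\alpha\in T_\alpha$ with $\pi(e_\alpha)=X_\alpha$. The commutation relations of $U_q$ give
\[
(q^{d_j}-q^{-d_j})\bigl(\pi(u)Y_j-Y_j\pi(u)\bigr)=\pi(r_ju)K_j-K_j^{-1}\pi(\ell_ju).
\]
So if $\pi(u)$ is central, then $\pi(\ell_ju)=0$ for all $j$. By (N1), every homogeneous $u$ of positive length with $\pi(u)$ central lies in $J$. Thus $J$ contains $\ker\pi$ and the $e_\alpha^p$.

Let $\D$ be non-exceptional. Then the surjection $U\to U_q^+$ is bijective, by Lemma \ref{flat} and Theorem \ref{dck}. So $U/(e_\alpha^p:\alpha\in\Phi^+)$ is spanned by the $p^{|\Phi^+|}$ ordered monomials with exponents less than $p$. It maps onto $\B$, hence equals $\B$ by Theorem \ref{finite}.

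By definition, $x_\alpha$ is congruent modulo $J$ to $ce_\alpha$ for some $c\ne0$. So $x_\alpha^p-c^pe_\alpha^p$ lies in the ideal generated by shorter elements of $J$. By induction on length, we may replace the $e_\alpha^p$ by the $x_\alpha^p$.
\end{proof}

\subsection{The prime $3$}
This subsection is used only for Theorem \ref{main} (c).

\begin{prop}\label{three}
If $\D$ is exceptional, the $S_{jk}$ and the $x_\alpha^3$ do not generate $J$.
\end{prop}

\begin{proof}
Choose $i,j$ with $a_{ij}=-2$, and a third vertex $k$ adjacent to $i$ or to $j$. Since $L$ is free, $S_{jk}\ne0$ in $L$. So $\tau S_{jk}$ is a non-zero element of $N$. Its degree is, respectively,
\[
\gamma=3\alpha_i+\alpha_j+\alpha_k\qquad\text{or}\qquad\gamma=4\alpha_i+2\alpha_j+\alpha_k .
\]
By the $q$-binomial formula, $E^3u=x_i^3u-ux_i^3$. This vanishes on the generators of $P$. So $x_i^3$ is central in $P$, and $E^3=0$.

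Up to scalars, the non-zero generators of $N'$ of degree $\le\gamma$ are therefore among the $E^nS_{jk}$ and, in the second case, the $E^nS_{ji}$, with $n\le2$. Their degrees fall short of $\gamma$ by $c\alpha_i$ and by $\alpha_k+c\alpha_i$ respectively, with $c>0$. But $L$ vanishes in these degrees, as $n_k=0$ in the second case. Hence $N'_\gamma=0$.

By \eqref{decU}, $\tau S_{jk}$ is non-zero in $U/(x_i^3)$. The other $x_\alpha^3$ do not contribute in degree $\gamma$, since $3\alpha\le\gamma$ only for $\alpha=\alpha_i$.
\end{proof}

\begin{exa}\label{C3}
Take $p=3$, type $C_3$ with $a_{23}=-2$, and the degree $\alpha_1+3\alpha_2+\alpha_3$. There are $14$ words of this degree not containing $x_2^3$. Work modulo $x_2^3$. Then $S_{23}$ vanishes, and $x_1x_3=x_3x_1$ imposes two conditions. The relation $S_{21}=x_2^2x_1+x_2x_1x_2+x_1x_2^2$ imposes at most four, because $x_2S_{21}\equiv S_{21}x_2$. No other relation fits in this degree. So at least $8$ dimensions remain, whereas Theorem \ref{finite} gives $7$ for $\B$.
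\end{exa}

\section{Linking of connected components}\label{seclink}

Let $\D$ be any datum, with components $I_1,\dots,I_t$, and let $\lambda$ be a linking datum. Let $\widetilde\A$ be the quotient of $T\#\ku\Gamma$ by the relations \eqref{link} alone.

\begin{teo}\label{linking}
The quotient of $\widetilde\A$ by the ideal generated by $J_{I_1},\dots,J_{I_t}$ has a unique Hopf algebra structure satisfying \eqref{delta}. It is pointed with group $\Gamma$ and has dimension $p^{s+|\Phi^+|}$.
\end{teo}

\begin{proof}
Recall that $q_{ij}q_{ji}=1$ for $i\not\sim j$. Put $\lambda_{ji}=-q_{ji}\lambda_{ij}$ for $i<j$, and $c_{ij}=\lambda_{ij}(1-g_ig_j)$. Then $x_ix_j=q_{ij}x_jx_i+c_{ij}$ in $\widetilde\A$ for all $i\not\sim j$. By the definition of a linking datum,
\begin{equation}\label{key}
\lambda_{ij}\ne0\ \Longrightarrow\ q_{ki}q_{kj}=1\ \text{ for all }k.
\end{equation}
In particular $c_{ij}$ commutes with $x_k$ when $k$ lies in a third component.

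We first show that multiplication is a bijection
\begin{equation}\label{tri}
T_{I_1}\otimes\dots\otimes T_{I_t}\otimes\ku\Gamma\longrightarrow\widetilde\A .
\end{equation}
Apply the diamond lemma \cite{B} to the rules that multiply adjacent group elements, move group elements to the right, and replace $x_ix_j$ by $q_{ij}x_jx_i+c_{ij}$ when $i$ lies in a later component than $j$. The rules decrease a length-lexicographic order. Overlaps involving two or more group elements clearly resolve. The overlap $gx_ix_j$ resolves because $\chi_i\chi_j=\varepsilon$ when $c_{ij}\ne0$. The two reductions of $x_ix_jx_k$ have the same cubic term, and their other terms are
\[
c_{ij}x_k+q_{ij}x_jc_{ik}+q_{ij}q_{ik}c_{jk}x_i
\quad\text{and}\quad
q_{ik}q_{jk}x_kc_{ij}+q_{jk}c_{ik}x_j+x_ic_{jk}.
\]
These agree term by term, by \eqref{key}. This proves \eqref{tri}.

Let $I$ be a component, $j\notin I$, and $u\in T_I$ of degree $\beta$. If $i,k\in I$ and $\lambda_{ji}\ne0$, then $q_{jk}=q_{ki}$ by \eqref{key}. So moving $x_j$ through $u$ one letter at a time gives
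\[
x_ju=\q(\alpha_j,\beta)\,ux_j+\sum_{i\in I}\lambda_{ji}\bigl(\ell_i(u)-\q(\alpha_j,\beta-\alpha_i)\,r_i(u)g_ig_j\bigr).
\]
Thus $x_j$ can be moved across $T_I$, in either direction, with an error in $T_I\ku\Gamma$. By (N1) it can be moved across $J_I$ with an error in $J_I\ku\Gamma$. Moving each generator to its own factor, we see that $T_{I_1}\cdots J_I\cdots T_{I_t}\ku\Gamma$ is a two-sided ideal. It is therefore the ideal generated by $J_I$. By \eqref{tri}, the algebra in the theorem is
\[
T_{I_1}/J_{I_1}\otimes\dots\otimes T_{I_t}/J_{I_t}\otimes\ku\Gamma
\]
as a vector space. It contains $\ku\Gamma$, and Theorem \ref{finite} gives its dimension.

For $i\not\sim j$, the element $[x_i,x_j]-c_{ij}$ is skew-primitive in $T\#\ku\Gamma$. By this and (N2), our algebra is a quotient bialgebra of $T\#\ku\Gamma$. So it is pointed, its group-likes form the group $\Gamma$, and it has an antipode \cite[5.3.5, 5.2.10]{Mo}. The structure is unique because \eqref{delta} prescribes $\Delta$ on generators.
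\end{proof}

\section{Lifting the relations}

Let $p>7$, and let $H$ be a finite-dimensional pointed Hopf algebra with group $\Gamma$. By (N3) and Theorem \ref{finite}, \emph{the types of any independent family in $H$ form a datum.} Fix an independent family $a_1,\dots,a_\theta$, with datum $\D$.

\begin{lema}\label{test}
Let $i\ne j$ and $\beta=(1-a_{ij})\alpha_i+\alpha_j$. Suppose that $0\ne z\in H$ has type $(g_\beta,\chi_\beta)$. Then $i\not\sim j$, $g_ig_j\ne1$, $\chi_i\chi_j=\varepsilon$ and $z\in\ku(1-g_ig_j)$.
\end{lema}

\begin{proof}
By \eqref{cartan},
\[
\chi_\beta(g_i)\chi_i(g_\beta)=q_{ii}^{2-a_{ij}},\qquad \chi_\beta(g_\beta)=q_{ii}^{1-a_{ij}}q_{jj}.
\]
If $a_i,z$ were an independent family, the first scalar would be $q_{ii}^{-b}$ with $0\le b\le3$. Then $p$ would divide $2-a_{ij}+b$, which lies between $2$ and $8$. So $z\in ca_i+\ku\Gamma$ for some $c\in\ku$.

If $c\ne0$, then $z$ and $a_i$ have the same type. This gives $q_{ii}^{2-a_{ij}}=q_{ii}^2$, hence $a_{ij}=0$ and $\chi_j=\varepsilon$, contrary to $q_{jj}\ne1$. So $z\in\ku\Gamma$. It follows that $z\in\ku(1-g_\beta)$, $g_\beta\ne1$ and $\chi_\beta=\varepsilon$.

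In particular the second scalar is $1$. If $i\sim j$, then \eqref{qd} shows that $p$ divides $d_i+d_j+d_i|a_{ij}|$, which lies between $2$ and $7$. So $i\not\sim j$, and $\beta=\alpha_i+\alpha_j$.
\end{proof}

\begin{teo}\label{lift}
The Hopf subalgebra $H'$ generated by $\Gamma$ and $a_1,\dots,a_\theta$ is isomorphic to $\A(\D,\lambda)$ for some linking datum $\lambda$. In particular $\dim H'=p^{s+|\Phi^+|}$.
\end{teo}

\begin{proof}
Let $f\colon T\#\ku\Gamma\to H$ be the Hopf algebra map that fixes $\Gamma$ and sends $x_i$ to $a_i$. For $i\not\sim j$, the element $f([x_i,x_j])$ has type $(g_ig_j,\chi_i\chi_j)$. By Lemma \ref{test}, \eqref{link} holds for some linking datum $\lambda$.

Let $I$ be a component, and suppose $f(J_I)\ne0$. Among the generators of $J_I$ in Theorem \ref{pres}, take a shortest one $u$ with $f(u)\ne0$, and let $\beta$ be its degree. Then $f$ kills all shorter elements of $J_I$. By (N2), $f(u)$ has type $(g_\beta,\chi_\beta)$. Lemma \ref{test} excludes $u=S_{ij}$. If $u=x_\alpha^p$, then $g_\beta=g_\alpha^p=1$, so $f(u)$ is primitive, which (N4) excludes. Hence $f(J_I)=0$.

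Thus $H'$ is a quotient of $\A(\D,\lambda)$, whose dimension is $p^{s+|\Phi^+|}$ by Theorems \ref{pres} and \ref{linking}. But $\dim H'\ge p^{s+|\Phi^+|}$ by (N3) and Theorem \ref{finite}.
\end{proof}

\section{Generation in degree one}\label{secone}

\begin{teo}\label{degone}
Let $p>7$, let $A$ be a finite-dimensional pointed Hopf algebra with group $\Gamma$, and let $a_1,\dots,a_\theta$ be an independent family as in (N4). Then $\Gamma$ and the $a_i$ generate $A$.
\end{teo}

\begin{proof}
By Theorem \ref{lift} it suffices to show that $\dim A=p^{s+|\Phi^+|}$. Let $C=\gr A$, and let $H=C^*=\bigoplus_nH(n)$ be the dual graded Hopf algebra. Since $H(0)=\ku\widehat\Gamma$, it is pointed with group $\widehat\Gamma\simeq(\Z/p)^s$.

For $n\ge2$ we have $A_{n-1}=\Delta^{-1}(A_{n-2}\otimes A+A\otimes A_0)$. So the component $C(n)\to C(n-1)\otimes C(1)$ of $\Delta$ is injective. Dually, $H(n)=H(n-1)H(1)$.

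Define $\xi_i\in H(1)$ by $\xi_i(\bar a_jg)=\delta_{ij}$ for all $g\in\Gamma$. Evaluating on the basis $(\bar a_jg)$ of $C(1)$ and on $\Gamma$ gives, for $\eta\in\widehat\Gamma$,
\[
\Delta\xi_i=\xi_i\otimes1+\chi_i\otimes\xi_i,\qquad
(\xi_i\eta)(\bar a_jg)=\delta_{ij}\eta(g),\qquad
\eta\xi_i=\eta(g_i)\xi_i\eta .
\]
The $\xi_i\eta$ therefore form a basis of $H(1)$. So the $\xi_i$ are an independent family, of types $(\chi_i,g_i)$, and together with $\widehat\Gamma$ they generate $H$. Their braiding matrix is the transpose of $(q_{ij})$, which has the same Cartan matrix. Theorem \ref{lift}, applied to $H$, gives $\dim A=\dim H=p^{s+|\Phi^+|}$.
\end{proof}

\end{document}
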